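\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On a dichotomy for Gabor frames near the critical density and its
application to Hermite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the zeros of the Zak transform decide how a Gabor frame
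degenerates as the covolume $\delta$ of the lattice tends to $1$. For an
exponentially localized window whose Zak transform has nondegenerate zeros, the
lower frame bound is asymptotically linear in $1-\delta$ if there is one zero,
and at most $C\e^{-c/(1-\delta)}$ if there are more. Every Hermite function of
positive order is of the exponential type, for every shape of the lattice, and
we prove a lower estimate of the same form away from the exceptional
densities. For the first Hermite function we find the exact asymptotics, which
on square lattices are given by the edge of the Hofstadter butterfly.
\end{abstract}

\section{Introduction}

The Balian--Low theorem says that a well localized window $g$ cannot generate a
Gabor frame at the critical density. Applications ask for low redundancy and
for stability at the same time, so it is a basic problem to find out how much
stability is left just above that density. For a lattice $\Lambda\subset\R^2$,
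the stability of the Gabor system
$\{\e^{2\pi i\omega\cdot}g(\cdot-x)\}_{(x,\omega)\in\Lambda}$ is measured by
the optimal lower frame bound
\[
A=\inf_{\|f\|=1}\sum_{(x,\omega)\in\Lambda}
\bigl|\langle f,\e^{2\pi i\omega\cdot}g(\cdot-x)\rangle\bigr|^2 .
\]
All our windows are Schwartz functions, so the system is a frame exactly when
$A>0$. We write $\Lambda=\sqrt\delta\,L$, where $L$ is a fixed lattice of
covolume one, and regard $A=A(\delta)$ as a function of $\delta\in(0,1)$. For
$\Lambda=a\Z\times b\Z$ this means that $\delta=ab$ and that $a/b$ is fixed.
The natural large parameter is
\[
\kappa=\frac{\delta}{1-\delta}.
\]

Much is now known about the sign of $A$, in particular for the Hermite
functions $h_n$. The Gaussian $h_0$ gives a frame for all $\delta<1$
\cite{Lyu,SW}, while Lyubarskii and Nes \cite{LN} showed that odd windows fail
for $ab=p/(p+1)$. Gr\"ochenig \cite{Gro14} conjectured that Hermite functions
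meet no further obstructions. Lemvig \cite{Lem17} disproved this by finding
additional zeros of the Zak transform, and counterexamples for all $n\ge2$
followed in \cite{HLV}. Faulhuber and Petersen \cite{FP} proved the conjecture
for $h_1$; see also Liehr, Shafkulovska and Taylor \cite{LST}. Extending the
Wronskian method of \cite{FP}, Lemvig \cite{Lem26} showed that $h_n$ gives a
frame whenever $ab<1$ is irrational, or $ab=p/q$ in lowest terms with $q-p>n$.
As noted in \cite{Lem26}, this method gives no estimate of $A$. The question is
not academic, since the experiments in \cite{Lem17} produced values as small as
$10^{-24}$.

The size of $A$ near the critical density has been studied for special windows.
Borichev, Gr\"ochenig and Lyubarskii \cite{BGL} proved $A\asymp1-\delta$ for
the Gaussian and the hyperbolic secant, and Kloos and St\"ockler \cite{KS} took
up the problem for exponential B-splines and totally positive functions.

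We treat general windows and find that the linear law is one side of a
dichotomy. Let $Z$ be the Zak transform of $g$ with respect to $L$, and suppose
that its zeros are nondegenerate. If $g$ and $\hat g$ decay exponentially,
then, as $\delta\to1$,
\begin{equation}\label{eq:dich}
\begin{aligned}
A(\delta)&\sim\frac{J}{\pi}\,(1-\delta)&&\text{if $Z$ has one zero modulo $L$,}\\
A(\delta)&\le C\e^{-c/(1-\delta)}&&\text{if $Z$ has more than one zero modulo $L$,}
\end{aligned}
\end{equation}
where $J>0$ is the Jacobian of $Z$ at its zero. For Schwartz windows the same
holds with $O((1-\delta)^K)$, for every $K$, in the second line. These are
Theorems~\ref{thm:lin} and~\ref{thm:exp}. The first line is a sufficient
condition for the frame property that needs no positivity or analyticity. The
second shows that additional zeros of $Z$ matter wherever they lie. In
\cite{Lem17} they destroy the frame property when they are in special position.
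In any position, they destroy the stability of all nearly critical systems of
that shape.

For Hermite functions no hypothesis on the zeros is needed. For every $n\ge1$,
every $L$ and $\delta\in[\delta_0,1)$, Theorem~\ref{thm:herm} gives
\begin{equation}\label{eq:herm}
\e^{-C/(1-\delta)}\min_{1\le j\le n}|\sin \pi j\kappa|^{2n}
\le A(\delta)\le C\e^{-c/(1-\delta)} .
\end{equation}
The left inequality contains the frame theorems of \cite{FP,Lem26}, makes them
quantitative, and extends them to all lattices. For $h_1$ we determine $A$ up
to a factor $1+o(1)$ on rectangular lattices (Theorem~\ref{thm:h1}). For $a=b$
the result reads
\begin{equation}\label{eq:hof}
A(\delta)=(1+o(1))\,\frac{C_0}{\kappa}\,2^{-\kappa/2}\,
\bigl(4-\|\mathfrak h_\kappa\|\bigr),\qquad C_0=0.365\ldots,
\end{equation}
where $\mathfrak h_\kappa$ is Harper's operator with flux $\kappa$. In fact the
whole bottom of the spectrum of the frame operator is asymptotically an
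exponentially small copy of Hofstadter's butterfly \cite{Hof}. The hyperbolas
of Lyubarskii and Nes are the integer fluxes. For $n\ge2$ we do not determine
the best exponent in \eqref{eq:herm}, nor the frame property on the hyperbolas
$ab=p/q$ with $q-p\le n$.

All proofs start from an exact identity, Lemma~\ref{lem:id}, which replaces the
Gabor system by one semiclassical operator with symbol $Z$. For $h_n$ it is an
ordinary differential operator of order $n$. Several ideas come from elsewhere.
The substitution in Lemma~\ref{lem:id} is of the kind used in the addition
formulas for theta functions, and the passage from $\delta$ to $\kappa$ is a
case of Rieffel's Morita equivalence \cite{Rie}. The role of the sign of a zero
is that of H\"ormander's bracket condition in the theory of pseudospectra
\cite{BU,DSZ}, and we use weighted estimates of Agmon type. Zeros of negative
index were recently used by Belov and Mironov \cite{BM} to construct unions of
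lattices that give no frame. Our treatment of $h_1$ is modelled on the analysis
of Witten's complex and of Harper's equation by Helffer and Sj\"ostrand
\cite{HS85,HS88}.

\section{Preliminaries}

We first fix the notation for Fock spaces and for the Zak transform; see
\cite{Gro01} for background. Integrals over subsets of $\C$ are area integrals,
unless they are taken along a path. Constants $c,C>0$ may depend on $g$ and
$L$, but never on $\delta$. Except in Theorem~\ref{thm:herm}, we assume
$\kappa\ge1$.

\subsection{Hermite functions and Fock spaces}

For $\alpha>0$ and a function $\phi$ on $\C$ put
\[
|\phi|_\alpha(w)=|\phi(w)|\e^{-\pi\alpha|w|^2/2},\qquad
\|\phi\|_\alpha^2=\alpha\int_\C|\phi|_\alpha^2 .
\]
This norm defines a space $L^2_\alpha$, and the Fock space $\F_\alpha$ consists
of its entire functions. The reproducing kernel of $\F_\alpha$ is
$\e^{\pi\alpha w\bar w'}$. The operators
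\[
W_x\phi(w)=\e^{\pi\alpha\bar xw-\pi\alpha|x|^2/2}\phi(w-x),\qquad x\in\C,
\]
translate $|\phi|_\alpha$ by $x$ and satisfy
$W_xW_y=\e^{-i\pi\alpha\im(x\bar y)}W_{x+y}$. The parameter $\alpha$ in $W_x$ is
always that of the function on which it acts.

The Bargmann transform is a unitary map of $L^2(\R)$ onto $\F_1$. Up to
unimodular factors, it sends the normalized Hermite function $h_n$ to
$(\pi^n/n!)^{1/2}z^n$, and the time-frequency shift by $(x,\omega)$ to
$W_{x-i\omega}$. We identify $\R^2$ with $\C$ accordingly and denote the
Bargmann transform of $g$ by $G$. Then $A(\delta)$ is the bottom of the
spectrum of the frame operator
\[
S=\sum_{\lambda\in L}\langle\,\cdot\,,W_{\sqrt\delta\lambda}G\rangle\,
W_{\sqrt\delta\lambda}G .
\]
Since $g$ is a Schwartz function, $|G|_1$ decays faster than every power. We
call $g$ \emph{exponentially localized} if $|G|_1(z)\le C\e^{-c|z|}$. This
holds when $g$ and $\hat g$ decay exponentially.

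On $L^2_\kappa$ let $D=\partial-\pi\kappa\bar w=-\db^{\,*}$. Because
$[\db,D]=-\pi\kappa$, the functions $D^j\psi$, $j\ge0$, are orthogonal for
$\psi\in\F_\kappa$, and
$\|D^j\psi\|_\kappa^2=j!(\pi\kappa)^j\|\psi\|_\kappa^2$. The density
$\rho=\kappa|\psi|_\kappa^2$ satisfies
\begin{equation}\label{eq:rho}
\partial\rho=\kappa\,D\psi\,\bar\psi\,\e^{-\pi\kappa|w|^2},\qquad
\kappa|D\psi|_\kappa^2=(\pi\kappa+\partial\db)\rho .
\end{equation}

\subsection{The Zak transform}

Let $Q$ be a fundamental parallelogram of $L$. Multiplying the Weierstrass
sigma function of $L$ by a suitable Gaussian (see, e.g., \cite{GL}) gives an
odd entire function $\sigma$, with simple zeros exactly on $L$, such that, for
$\alpha=1$,
\[
W_\lambda\sigma=\sigma\quad(\lambda\in2L),\qquad
W_\lambda\sigma=-\sigma\quad(\lambda\in L\setminus2L).
\]
The function $N=|\sigma|_1^2$ is $L$-periodic. We normalize $\sigma$ by
$\int_QN=1$. The unitarity of the Zak transform takes the following form.

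\begin{lemma}\label{lem:zak}
The map $f\mapsto\int_Qf(x)W_x\sigma\,dx$ is unitary from $L^2(Q)$ onto $\F_1$.
Under this map $W_\lambda$, $\lambda\in L$, corresponds to multiplication by
$\pm\e^{-2\pi i\im(\lambda\bar x)}$, and these functions form an orthonormal
basis of $L^2(Q)$.
\end{lemma}

\begin{proof}
The second assertion follows from the commutation relation, as $L$ has
covolume one. The identity
$\int_QW_x\sigma(v)\overline{W_x\sigma(v')}\,dx=\e^{\pi v\bar v'}$ holds for
$v=v'$, hence for all $v,v'$. Thus the map is a coisometry onto $\F_1$. If it
annihilates $f$, then all Fourier coefficients of $f(x)W_x\sigma(0)$ vanish, so
$f=0$.
\end{proof}

We define the Zak transform of $g$ with respect to $L$ by
\[
Z(w)=-\int_\C W_w\sigma(z)\,\overline{G(z)}\,\e^{-\pi|z|^2}dz .
\]
For rectangular $L$, the function $\sigma$ is the Bargmann transform of a
shifted and modulated Dirac comb. So $\bar Z$ is the usual Zak transform, up to
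a unimodular factor and an area preserving affine change of variables. The
function $Z$ is smooth, and
\begin{equation}\label{eq:qp}
Z(w+\lambda)=\pm\e^{i\pi\im(w\bar\lambda)}Z(w),\qquad\lambda\in L,
\end{equation}
with the sign of $W_\lambda\sigma$. The operators $\partial-\pi\bar w/2$ and
$\db+\pi w/2$ preserve \eqref{eq:qp}, so all their iterates applied to $Z$ are
bounded. We put
\[
Z_+=(\partial-\pi\bar w/2)Z,\qquad Z_-=(\db+\pi w/2)Z .
\]

The \emph{index} $\ind Z$ at an isolated zero is the winding number of $Z$
along a small circle around it; where $Z\ne0$ the index is $0$. At a zero, the
Jacobian of $Z$ is $J=|Z_+|^2-|Z_-|^2$. The zero is \emph{nondegenerate} if
$J\neq0$, and then its index is the sign of $J$. For the Gaussian,
$Z=\sigma\e^{-\pi|w|^2/2}$. The factors in \eqref{eq:qp} do not depend on $g$.
Hence, whenever the zeros of $Z$ are isolated, their indices modulo $L$ add up
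to $1$.

\section{Some operator identities}

Write $\eta=\sqrt\delta\,z/\kappa$ and define
\begin{equation}\label{eq:T}
T\psi(w)=\int_\C\psi(w+\eta)\,\sigma(w-\sqrt\delta z)\,
\overline{G(z)}\,\e^{-\pi|z|^2}dz .
\end{equation}
The substitution $u=w+\eta$, $v=w-\sqrt\delta z$ satisfies
\begin{equation}\label{eq:split}
\kappa|u|^2+|v|^2=(\kappa+1)|w|^2+|z|^2 .
\end{equation}
It follows that
\begin{equation}\label{eq:ker}
|T\psi|_{\kappa+1}(w)\le C\int_\C|\psi|_\kappa(w+\eta)\,|G|_1(z)\,dz .
\end{equation}
Thus $T$ is bounded from $L^2_\kappa$ to $L^2_{\kappa+1}$, uniformly for
$\kappa\ge1$, and maps $\F_\kappa$ into $\F_{\kappa+1}$.

\begin{lemma}\label{lem:id}
For every $\delta\in(0,1)$, the operator $T\colon\F_\kappa\to\F_{\kappa+1}$
satisfies $TW_\lambda=\pm W_\lambda T$ for $\lambda\in L$, and
$\spec S=\spec T^*T$. In particular,
\[
A(\delta)=\inf\bigl\{\|T\psi\|_{\kappa+1}^2:\psi\in\F_\kappa,\ \|\psi\|_\kappa=1\bigr\}.
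\]
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the substitution identifies $\F_\kappa\otimes\F_1$, in the
variables $(u,v)$, unitarily with $\F_{\kappa+1}\otimes\F_1$, in the variables
$(w,z)$. Its inverse is $w=\delta u+(1-\delta)v$, $z=\sqrt\delta(u-v)$.
Therefore
\[
W_x\otimes W_x\ \text{ becomes }\ W_x\otimes I,\qquad
I\otimes W_\lambda\ \text{ becomes }\
W_{(1-\delta)\lambda}\otimes W_{-\sqrt\delta\lambda}.
\]
Let $\mathcal P$ denote the pairing with $G$ in the variable $z$, so that
$T\psi=\mathcal P(\psi\otimes\sigma)$. The first rule gives
$\mathcal P(\psi\otimes W_x\sigma)=W_xTW_{-x}\psi$, and for $x=\lambda$ this is
the commutation relation. The second gives
\[
\sum_{\lambda\in L}\|\mathcal P(I\otimes W_\lambda)\Phi\|_{\kappa+1}^2
=\langle(I\otimes S)\Phi,\Phi\rangle ,
\]
where $W_\lambda$ acts in $v$ and $S$ acts in $z$. Now write
$\Phi=\int_Q\psi_x\otimes W_x\sigma\,dx$ as in Lemma~\ref{lem:zak}. For fixed
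$w$, the numbers $\mathcal P(I\otimes W_\lambda)\Phi(w)$ are, up to sign, the
Fourier coefficients of $x\mapsto\mathcal P(\psi_x\otimes W_x\sigma)(w)$.
Fubini's theorem applies here because $|\psi_x|_\kappa\le\|\psi_x\|_\kappa$ and
$|G|_1$ is integrable. By Parseval's identity,
\[
\langle(I\otimes S)\Phi,\Phi\rangle=\int_Q\|TW_{-x}\psi_x\|_{\kappa+1}^2\,dx .
\]
The map $\Phi\mapsto(W_{-x}\psi_x)_{x\in Q}$ is unitary onto
$L^2(Q)\otimes\F_\kappa$. Hence $I\otimes S$ and $I\otimes T^*T$ are unitarily
equivalent.
\end{proof}

The next lemma says that $Z$ is the symbol of $T$. Put
$\tilde T\psi=\e^{-\pi|w|^2/2}T\psi$, so that
$\|\tilde T\psi\|_\kappa^2=\delta\|T\psi\|_{\kappa+1}^2$.

\begin{lemma}\label{lem:symb}
For $\psi\in\F_\kappa$,
\[
\bigl\|\tilde T\psi-Z\psi-(\pi\kappa)^{-1}Z_-D\psi\bigr\|_\kappa
\le C\kappa^{-1}\|\psi\|_\kappa .
\]
In particular, $\|\tilde T\psi-Z\psi\|_\kappa\le C\kappa^{-1/2}\|\psi\|_\kappa$.
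\end{lemma}

\begin{proof}
Let $E_\eta\psi(w)=\e^{-\pi\kappa\bar w\eta}\psi(w+\eta)=\sum_j\eta^jD^j\psi(w)/j!$.
Then
\begin{equation}\label{eq:Tk}
\tilde T\psi(w)=\int_\C E_\eta\psi(w)\,k(w,z)\,dz,\qquad
|k(w,z)|\le C|G|_1(z)\,\e^{-\pi\kappa|\eta|^2/2},
\end{equation}
where $k(w,z)=-W_w\sigma(\sqrt\delta z)\overline{G(z)}\e^{-\pi|z|^2}$ and
$\kappa|\eta|^2=(1-\delta)|z|^2$. By orthogonality,
\[
\|E_\eta\psi-\psi-\eta D\psi\|_\kappa
\le\pi(1-\delta)|z|^2\,\e^{\pi\kappa|\eta|^2/2}\|\psi\|_\kappa .
\]
So replacing $E_\eta\psi$ by $\psi+\eta D\psi$ in \eqref{eq:Tk} causes an error
$O(\kappa^{-1})\|\psi\|_\kappa$. Cauchy's estimate gives
$|(W_w\sigma)'(z)|\le C(1+|z|)\e^{\pi|z|^2/2}$ uniformly in $w$. Also,
$(\db_w+\pi w/2)W_w\sigma(z)=\pi zW_w\sigma(z)$. Consequently, uniformly in $w$,
\begin{equation}\label{eq:mom}
\int k\,dz=Z+O(\kappa^{-1}),\qquad
\pi\kappa\int\eta k\,dz=Z_-+O(\kappa^{-1}).
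\end{equation}
Since $\|D\psi\|_\kappa=\sqrt{\pi\kappa}\,\|\psi\|_\kappa$, the lemma follows.
\end{proof}

The last lemma of this section rests on an identity of Christoffel--Darboux
type. It finds a zero of negative index for all Hermite functions and all
lattices at once.

\begin{lemma}\label{lem:neg}
For every $L$ and every $n\ge1$, the Zak transform $Z_n$ of $h_n$ has only
isolated zeros, and at least one of them has negative index.
\end{lemma}

\begin{proof}
Up to sign, $Z_n=\e^{-\pi|w|^2/2}f_n$ with
$f_n=(\pi^nn!)^{-1/2}(\pi\bar w-\partial)^n\sigma$.

Suppose that some zero is not isolated. Let
\[
\Gamma=\{(w,y)\in\C^2:(\pi y-\partial_w)^n\sigma(w)=0\},\qquad
\iota(w,y)=(\bar y,\bar w).
\]
Each zero $w$ of $f_n$ gives a point $(w,\bar w)$ of the analytic set
$\Gamma\cap\iota\Gamma$. So the union $\Gamma_0$ of the one-dimensional
components of this set is not empty. It is invariant under $\iota$ and under
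the translations by $(\lambda,\bar\lambda)$, $\lambda\in L$. The equation of
$\Gamma$ is a polynomial in $y$ whose two leading coefficients are nonzero
multiples of $\sigma$ and $\sigma'$. Hence $w$ takes no value more than $n$
times on $\Gamma_0$. By the symmetry $\iota$, neither does $y$.

Over $\C\setminus L$ the curve $\Gamma_0$ is a branched covering with $d\ge1$
sheets. The sum $s(w)$ of the corresponding $d$ roots $y$ satisfies
$s(w+\lambda)=s(w)+d\bar\lambda$. No entire function does this, so one of the
roots is unbounded near $w=0$. There $\Gamma$ has exactly one unbounded root,
and it is meromorphic with a simple pole. Thus $\Gamma_0$ contains a branch
over a small punctured disc at $0$ on which $y$ takes all large values. The
same holds for $n+1$ translates of this branch, which is a contradiction.

The zeros of all $Z_j$ are therefore isolated. The relations
\[
(\pi\bar w-\partial)f_j=\sqrt{\pi(j+1)}\,f_{j+1},\qquad
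\db f_j=\sqrt{\pi j}\,f_{j-1}
\]
show, by telescoping, that the periodic function $\Sigma=\sum_{j<n}|Z_j|^2$
satisfies
\[
\db\Sigma=-\sqrt{\pi n}\;\bar f_nf_{n-1}\e^{-\pi|w|^2},\qquad
\partial\db\Sigma=\pi n\bigl(|Z_n|^2-|Z_{n-1}|^2\bigr).
\]
Let $w_0$ be a maximum of $\Sigma$. It is an isolated critical point, so the
gradient $2\db\Sigma$ has index $1$ there. That is,
$\ind Z_n=\ind Z_{n-1}-1$ at $w_0$.

Since $(\pi\bar w-\partial)\db f_{n-1}=\pi(n-1)f_{n-1}$, the lowest Taylor term
of $f_{n-1}$ in $y=w-w_0$ is harmonic, say $py^j+q\bar y^j$. If $j\ge1$ and
$p\ne0$, then the lowest term of $f_n$ is a nonzero multiple of $y^{j-1}$. Then
$\partial\db\Sigma>0$ in a punctured neighbourhood of $w_0$, which is
impossible at a maximum. Hence $\ind Z_{n-1}=-j$, and $\ind Z_n=-j-1<0$.
\end{proof}

\section{New obstructions to stability}

We begin with the case in which there is no obstruction.

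\begin{theorem}\label{thm:lin}
Let $g$ be a Schwartz function. Suppose that $Z$ has exactly one zero $w_0$
modulo $L$, and that it is nondegenerate, with Jacobian $J$. Then $J>0$ and
\[
\lim_{\delta\to1}\frac{A(\delta)}{1-\delta}=\frac J\pi .
\]
In particular, $g$ generates a frame over $\sqrt\delta L$ for all $\delta<1$
close to $1$.
\end{theorem}

\begin{proof}
The zero has index $1$, so $J>0$. Let $\|\psi\|_\kappa=1$ and
$\rho=\kappa|\psi|_\kappa^2$, and put
\[
X=Z\psi+(\pi\kappa)^{-1}Z_-D\psi,\qquad
Y=\bar Z\psi+(\pi\kappa)^{-1}\bar Z_+D\psi .
\]
For both pairs $(p,q)=(Z,Z_-)$ and $(p,q)=(\bar Z,\bar Z_+)$, the formulas
\eqref{eq:rho} and integration by parts give
\[
\|p\psi+(\pi\kappa)^{-1}qD\psi\|_\kappa^2
=\int\Bigl(|p|^2+\frac{|q|^2-2\re\partial(\bar pq)}{\pi\kappa}\Bigr)\rho
+O(\kappa^{-2}).
\]
In both cases $\partial(\bar pq)=|q|^2+O(|Z|)$. Subtracting, we get
\begin{equation}\label{eq:XY}
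\|X\|_\kappa^2=\|Y\|_\kappa^2+\frac1{\pi\kappa}
\int\bigl(|Z_+|^2-|Z_-|^2+O(|Z|)\bigr)\rho+O(\kappa^{-2}).
\end{equation}

Suppose that $\|T\psi\|_{\kappa+1}^2\le J/\kappa$. By Lemma~\ref{lem:symb},
$\int|Z|^2\rho=O(\kappa^{-1})$. So the probability density $\rho$ concentrates
at $w_0+L$, and the integral in \eqref{eq:XY} is $J+o(1)$. Since
$\|\tilde T\psi-X\|_\kappa=O(\kappa^{-1})$, we obtain
$A\ge(J-o(1))/(\pi\kappa)$.

For the reverse inequality let $\zeta=\overline{Z_-(w_0)/Z_+(w_0)}$, so
$|\zeta|<1$. Let $\psi$ be the normalized multiple of
$W_{w_0}\e^{-\pi\kappa\zeta w^2/2}$. With $y=w-w_0$ we have
$D\psi=-\pi\kappa(\zeta y+\bar y)\psi$, and Taylor's formula gives
$|Y|\le C|y|^2|\psi|$. Now $\rho$ is a Gaussian of width $O(\kappa^{-1/2})$
centred at $w_0$. Hence $\|Y\|_\kappa=O(\kappa^{-1})$, and \eqref{eq:XY} gives
$\|X\|_\kappa^2=(J+o(1))/(\pi\kappa)$.
\end{proof}

For the other half of the dichotomy we use the index theorem for Toeplitz
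operators on Fock spaces \cite{BC,AV}. Let $P$ be the orthogonal projection of
$L^2_\kappa$ onto $\F_\kappa$. Suppose that $f$ is bounded and continuous, that
its oscillation on unit discs tends to zero at infinity, and that $|f|$ is
bounded below near infinity. Then $\psi\mapsto P(f\psi)$ is a Fredholm operator
on $\F_\kappa$, and its index is minus the winding number of $f$ along large
circles.

\begin{theorem}\label{thm:exp}
Let $g$ be a Schwartz function, and suppose that $Z$ has an isolated zero of
negative index. Then $A(\delta)=O((1-\delta)^K)$ for every $K$. If $g$ is
exponentially localized, then $A(\delta)\le C\e^{-c/(1-\delta)}$ for
$\frac12\le\delta<1$.
\end{theorem}

\begin{proof}
Let $w_0$ be the zero, and let $B_j$ be the closed disc with centre $w_0$ and
radius $jr$. Choose $r$ so small that $B_5$ contains no other zero. We
construct an approximate null vector of $T$ that lives in $B_2$. We may assume
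that $\kappa$ is large.

\emph{Step 1: a local solution.} Let $f=\e^{\pi|w|^2/2}Z$ on $B_5$, and extend
$f$ so that it is constant along rays from $w_0$ outside $B_5$. Then $f$ is
bounded and Lipschitz, and $|f|\ge c$ outside $B_1$. For $\psi\in\F_\kappa$ put
\[
h=\one_{B_5}T\psi+\one_{\C\setminus B_5}f\psi .
\]
By Montel's theorem, $\psi\mapsto Ph$ is a compact perturbation of
$\psi\mapsto P(f\psi)$, so it has positive index. Fix $\psi$ with
$\|\psi\|_\kappa=1$ and $Ph=0$.

Lemma~\ref{lem:symb} gives $\|P(f\psi)\|_\kappa=O(\kappa^{-1/2})$. With the
weights removed, the kernel of the commutator $[f,P]$ is bounded by
$C\kappa|w-w'|\e^{-\pi\kappa|w-w'|^2/2}$. So Schur's test gives
$\|(I-P)(f\psi)\|_\kappa=O(\kappa^{-1/2})$. Thus $\|f\psi\|_\kappa\to0$, and
\begin{equation}\label{eq:mass}
\|\one_{B_1}\psi\|_\kappa\to1 .
\end{equation}

For $w\in B_4$, split the integral that defines $Ph(w)=0$ into the part over
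$|w'-w|<r$ and the rest. By the mean value property the first part equals
$(1-\e^{-\pi\kappa r^2})T\psi(w)$. By the Cauchy--Schwarz inequality the second
has modulus at most $\|h\|_\kappa\e^{\pi\kappa(|w|^2-r^2)/2}$. Hence
\begin{equation}\label{eq:loc}
|T\psi|_\kappa\le C\e^{-\pi\kappa r^2/2}\quad\text{on }B_4 .
\end{equation}

\emph{Step 2: decay in an annulus.} Fix a smooth function $0\le\chi\le1$ that
is supported in $B_4\setminus B_1$ and equals $1$ on $B_3\setminus B_2$. Put
$\|\phi\|_*=\|\e^{t\chi}\phi\|_\kappa$. Here $t=K\log\kappa$ in the Schwartz
case, and $t=\varepsilon\kappa$, with a small fixed $\varepsilon$, in the
exponentially localized case. By \eqref{eq:rho},
\[
\|D\psi\|_*^2=\int\rho\,(\pi\kappa+\partial\db)\e^{2t\chi}
\le C(\kappa+t^2)\|\psi\|_*^2 .
\]
A translation by $s\eta$, $0\le s\le1$, changes $\e^{t\chi}$ at most by the
factor $M(z)=\exp(t\min\{1,C|z|/\kappa\})$. In the two cases,
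$M(z)\le(1+C|z|)^K$ and $M(z)\le\e^{C\varepsilon|z|}$, respectively. From
\[
E_\eta\psi(w)-\psi(w)=\eta\int_0^1\e^{-\pi\kappa s\bar w\eta}
\bigl(D\psi+\pi\kappa s\bar\eta\,\psi\bigr)(w+s\eta)\,ds
\]
we get
\[
\|E_\eta\psi-\psi\|_*\le C(1+|z|)^2M(z)\,\e^{\pi\kappa|\eta|^2/2}
\bigl(\kappa^{-1/2}+t/\kappa\bigr)\|\psi\|_* .
\]
The integral of $(1+|z|)^2M|G|_1$ is bounded uniformly in $\kappa$ and in small
$\varepsilon$. So \eqref{eq:Tk} and \eqref{eq:mom} yield
$\|\tilde T\psi-Z\psi\|_*\le C(\kappa^{-1/2}+t/\kappa)\|\psi\|_*$.

Let $x=\|\one_{B_4\setminus B_1}\psi\|_*$. Then $\|\psi\|_*\le1+x$. Since
$|Z|\ge c$ on $B_4\setminus B_1$, \eqref{eq:loc} gives
\[
cx\le C\sqrt\kappa\,\e^{t-\pi\kappa r^2/2}
+C\bigl(\kappa^{-1/2}+t/\kappa\bigr)(1+x).
\]
For small $\varepsilon$ and large $\kappa$ this forces $x\le C$. Therefore
\begin{equation}\label{eq:ann}
\|\one_{B_3\setminus B_2}\psi\|_\kappa\le C\e^{-t}.
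\end{equation}

\emph{Step 3: cutting off.} Let $\chi_1$ be smooth, equal to $1$ on $B_2$ and
supported in $B_3$, and put $\psi_1=P(\chi_1\psi)$. H\"ormander's estimate
$\|(I-P)\phi\|_\kappa^2\le(\pi\kappa)^{-1}\|\db\phi\|_\kappa^2$ and
\eqref{eq:ann} show that $\|\psi_1-\one_{B_2}\psi\|_\kappa\le C\e^{-t}$. By
\eqref{eq:mass}, $\|\psi_1\|_\kappa\to1$.

It remains to estimate $T(\one_{B_2}\psi)$. Outside $B_{5/2}$, only points $z$
with $|z|\ge\kappa r/2$ contribute to \eqref{eq:ker}. On $B_{5/2}$ we write
\[
T(\one_{B_2}\psi)=T\psi-T(\one_{B_3\setminus B_2}\psi)-T(\one_{\C\setminus B_3}\psi).
\]
The first two terms are controlled by \eqref{eq:loc} and \eqref{eq:ann}, and
the third again involves only $|z|\ge\kappa r/2$. Altogether,
\[
\|T\psi_1\|_{\kappa+1}\le C\Bigl(\e^{-t}+\sqrt\kappa\,\e^{-\pi\kappa r^2/2}
+\int_{|z|\ge\kappa r/2}|G|_1\Bigr).
\]
Both assertions now follow from Lemma~\ref{lem:id}.
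\end{proof}

If all zeros of $Z$ are nondegenerate, their indices are $\pm1$ and add up to
$1$. Either there is a single zero, or some zero has index $-1$. This proves
the dichotomy \eqref{eq:dich}.

\section{The frame bounds of Hermite functions}

\subsection{Hermite functions of arbitrary order}

When $G$ is a polynomial, $T$ is a differential operator. The lower estimate
below comes from comparing the finite order of this operator with the
commutation relation of the shifts $W_\lambda$. Distinctness of the characters
of the translates enters as it does in \cite{FP}, but for $\kappa$ instead of
$\delta$.

\begin{theorem}\label{thm:herm}
Let $g=h_n$ with $n\ge1$, let $L$ be any lattice of covolume one, and let
$\delta_0>0$. There are $c,C>0$ such that \eqref{eq:herm} holds for all
$\delta\in[\delta_0,1)$. The lower estimate holds for every window whose
Bargmann transform is a polynomial of degree $n$.
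\end{theorem}

\begin{proof}
The upper estimate follows from Lemma~\ref{lem:neg} and Theorem~\ref{thm:exp},
since $A$ is bounded on $[\delta_0,1)$. For the lower estimate we write
$x\lesssim y$ if $x\le\e^{C\kappa}y$, with $C$ depending only on $g$, $L$ and
$\delta_0$. The pairing with $G$ is a combination of derivatives at $z=0$, so
\[
T\phi=\sum_{j=0}^nc_j\,\kappa^{-j}\phi^{(j)} .
\]
The $c_j$ are entire and locally bounded, uniformly in $\delta$, and $c_n$ is a
fixed nonzero multiple of $\delta^{n/2}\sigma$. The vector
$Y_\phi=(\kappa^{-j}\phi^{(j)})_{0\le j<n}$ therefore solves a system
\[
Y_\phi'=\kappa\,\mathcal A\,Y_\phi+\kappa\,(0,\dots,0,T\phi/c_n)^{\mathsf T},
\]
where the matrix $\mathcal A$ is uniformly bounded on compact subsets of
$\C\setminus L$.

Let $\lambda_1,\lambda_2$ be the sides of $Q$, and let $U=W_{\lambda_1}$ and
$V=W_{\lambda_2}$ on $\F_\kappa$. Then $UV=\omega VU$ with
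$\omega=\e^{\pm2\pi i\kappa}$. Fix $w_*\in Q\setminus L$ and a disc $B$ that
contains $Q+j\lambda_2$ for $0\le j\le n$ and whose boundary avoids $L$. Put
$\epsilon(\phi)=\sup_{|w|\le R}|T\phi|$, where $R$ depends only on $n$ and $L$
and may increase from line to line. We apply Gronwall's inequality along paths
of bounded length that stay away from $L$, from $w_*$ to $\partial B$. With the
maximum principle this gives
\begin{equation}\label{eq:gron}
\sup_B|\phi|\lesssim|Y_\phi(w_*)|+\epsilon(\phi).
\end{equation}

The vector $Y_{U\phi}(w_*)$ is a linear function, of norm $\lesssim1$, of
$Y_\phi(w_*-\lambda_1)$. Solving the system along a fixed path from $w_*$ to
$w_*-\lambda_1$, we find an $n\times n$ matrix $M$, independent of $\phi$, such
that
\[
\|M\|\lesssim1,\qquad|Y_{U\phi}(w_*)-MY_\phi(w_*)|\lesssim\epsilon(\phi).
\]
Since $TU=\pm W_{\lambda_1}T$, this can be iterated $n$ times. Let $p$ be the
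characteristic polynomial of $M$. It is monic of degree $n$, and its
coefficients are $\lesssim1$. The Cayley--Hamilton theorem gives
$|Y_{p(U)\phi}(w_*)|\lesssim\epsilon(\phi)$. By \eqref{eq:gron},
$\sup_B|p(U)\phi|\lesssim\epsilon(\phi)$.

Take $\phi=V^j\psi$ and use $p(U)V^j=V^jp(\omega^jU)$. With the sub-mean value
inequality for $T\psi$ we obtain
\[
\int_Q|p(\omega^jU)\psi|_\kappa^2\lesssim\int_{|w|\le R}|T\psi|_{\kappa+1}^2,
\qquad0\le j\le n .
\]
Apply this to $U^k\psi$ and sum over $k\in\Z$. For the strip
$\Omega=Q+\Z\lambda_1$ and a fixed wider strip $\Omega'$ we get
\begin{equation}\label{eq:strip}
\sum_{j=0}^n\int_\Omega|p(\omega^jU)\psi|_\kappa^2
\lesssim\int_{\Omega'}|T\psi|_{\kappa+1}^2 .
\end{equation}

Let $d=\min_{1\le j\le n}|\sin\pi j\kappa|$. For $|\xi|=1$, the $n+1$ points
$\omega^j\xi$, $0\le j\le n$, are at least $2d$ apart. One of them is therefore
at distance at least $d$ from all $n$ roots of $p$, and so
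$\sum_j|p(\omega^j\xi)|^2\ge d^{2n}$. The operator $U$ is unitary on the
functions in $L^2_\kappa$ that are supported in $\Omega$. By the spectral
theorem, the left side of \eqref{eq:strip} is at least
$d^{2n}\int_\Omega|\psi|_\kappa^2$. Finally, apply this to $V^k\psi$ and sum
over $k$. We find $d^{2n}\|\psi\|_\kappa^2\lesssim\|T\psi\|_{\kappa+1}^2$, and
Lemma~\ref{lem:id} completes the proof.
\end{proof}

If $\delta=p/q$ in lowest terms, then $\kappa=p/(q-p)$ in lowest terms. So the
lower estimate is positive exactly when $\delta$ is irrational or $q-p>n$.

\subsection{The first Hermite function}

Let $\Lambda=a\Z\times b\Z$, so that $L=\ell\Z+i\ell^{-1}\Z$ with
$\ell=\sqrt{a/b}$. In terms of Jacobi's theta functions with nome
$\e^{-\pi b/a}$,
\[
\sigma(w)=(2b/a)^{1/4}\e^{\pi w^2/2}\theta_1(\pi w/\ell).
\]
At the half periods $s_1=\ell/2$, $s_2=i/(2\ell)$ and $m_0=s_1+s_2$, the
function $N$ takes the values $\sqrt{2b/a}$ times $\theta_2^2$, $\theta_4^2$
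and $\theta_3^2$, respectively.

By the product formula for $\theta_1$, the function $x\mapsto N(x+iy)$ is, for
fixed $y$, a constant times a product of factors
$|1-r_j\e^{2\pi ix/\ell}|^2$ with $r_j>0$. So it is even and increases strictly
on $[0,\ell/2]$, with a nondegenerate minimum at $0$ and a nondegenerate
maximum at $\ell/2$. Rotating $L$ by a right angle gives the same statement in
$y$. Hence $m_0$ is a nondegenerate maximum of $N$, the points $s_1,s_2$ are
nondegenerate saddles, and the Hessians at these points are diagonal.

Put $\tau(w)=|(\log\sigma)''(w)|/\pi$. At a critical point $w$, the quadratic
part of $\log N(w+y)$ is $\re((\log\sigma)''(w)y^2)-\pi|y|^2$. Thus
$\tau(m_0)<1<\tau(s_j)$. Define
\begin{equation}\label{eq:nu}
\nu_j=\frac{N(s_j)}{2\pi\kappa}\sqrt{(\tau(s_j)^2-1)(1-\tau(m_0)^2)}\,
\Bigl(\frac{N(s_j)}{N(m_0)}\Bigr)^{\kappa},\qquad j=1,2,
\end{equation}
and let $H$ be the magnetic Laplacian on $\ell^2(\Z^2)$ with quadratic form
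\[
\langle Hc,c\rangle=\sum_{j,k}\Bigl(\nu_1|c_{j,k+1}-\e^{2\pi i\kappa j}c_{j,k}|^2
+\nu_2|c_{j+1,k}-c_{j,k}|^2\Bigr).
\]

\begin{theorem}\label{thm:h1}
Let $g=h_1$ and fix $a/b$. As $\delta=ab\to1$ through arbitrary real values,
\[
A(\delta)=(1+o(1))\min\spec H .
\]
Moreover, the Hausdorff distance between $\spec S\cap[0,2\|H\|]$ and $\spec H$
is $o(\|H\|)$.
\end{theorem}

\begin{proof}
Put $\alpha=\kappa+1$ and $\beta=\kappa\sqrt{\pi/\delta}$. For $G=\sqrt\pi z$,
formula \eqref{eq:T} becomes
\begin{equation}\label{eq:T1}
\beta\,T\psi=\sigma\psi'-\kappa\sigma'\psi=\sigma^{\alpha}(\psi\sigma^{-\kappa})' .
\end{equation}
So, if $T\psi$ is small, the multivalued function $\psi\sigma^{-\kappa}$ is
almost constant near each maximum of $N$. We compute the cost of changing this
constant across a saddle.

\emph{Step 1: the graph.} The vertices are the maxima
$m=m_0+j\ell+ik/\ell$, which we identify with $(j,k)\in\Z^2$. The edges $e$ are
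the segments from $m$ to $m'=m+\ell$ and to $m'=m+i/\ell$. The midpoint $s_e$
of an edge is a translate of $s_2$ or of $s_1$, respectively, and
\begin{equation}\label{eq:edge}
N(w)\ge N(s_e)\e^{c|w-s_e|^2}\quad\text{for }w\in e .
\end{equation}
Let $Q_m$ be the open cell of $L$ with centre $m$. Choose a branch $\phi_m$ of
$\sigma^\kappa$ on each $Q_m$ by continuing one branch first along the column
$j=0$ and then along the rows. Continuation along $e$ turns $\phi_m$ into
$\xi_e\phi_{m'}$. Every face of the graph contains one simple zero of $\sigma$.
Hence $\xi_e=1$ on horizontal edges, and $\xi_e=\e^{2\pi i\kappa j}$ on the
vertical edges of column $j$.

Define $\mathcal C\psi=\bigl(\mu\,\psi(m)/\phi_m(m)\bigr)_m$, where, by
Laplace's method,
\begin{equation}\label{eq:mu}
\mu^2:=\kappa\int_{Q_m}N^\kappa=(1+o(1))\frac{N(m_0)^\kappa}{\sqrt{1-\tau(m_0)^2}} .
\end{equation}

\emph{Step 2: a Poincar\'e inequality.} Let $w\in Q_m$. Along the segment from
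$w$ to $m$ the function $N$ does not decrease, and the points $y$ of the
segment satisfy $N(y)^{1/2}\ge c(N(w)^{1/2}+|y-w|)$. Since $\kappa\ge1$, every
$h\in\F_\alpha$ satisfies
\begin{equation}\label{eq:poin}
N(w)^{\kappa/2}\Bigl|\int_m^wh\sigma^{-\alpha}dy\Bigr|
\le\sup_{Q_m}|h|_\alpha\int_w^m\frac{N(w)^{1/2}}{N(y)}\,|dy|
\le C\sup_{Q_m}|h|_\alpha .
\end{equation}
The mean value property on unit discs gives
$\sum_m\sup_{Q_m}|h|_\alpha^2\le C\|h\|_\alpha^2$. The function that equals
$\mu^{-1}(\mathcal C\psi)_m\phi_m$ on each $Q_m$ has norm $\|\mathcal C\psi\|$.
Integrating \eqref{eq:T1}, we see that its distance from $\psi$ is at most
$C\kappa^{3/2}\|T\psi\|_\alpha$. Hence
\begin{equation}\label{eq:norm}
\bigl|\,\|\psi\|_\kappa-\|\mathcal C\psi\|\,\bigr|\le C\kappa^{3/2}\|T\psi\|_\alpha .
\end{equation}

\emph{Step 3: the periods.} On an edge $e$ use the branch
$\sigma^\alpha=\sigma\phi_m$ of its initial vertex. Let $r_e\in\F_\alpha$
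represent the functional $h\mapsto\int_eh\sigma^{-\alpha}dw$. Then
\[
\langle r_{e'},r_e\rangle=\int_e\int_{e'}\e^{\pi\alpha w\bar w'}
\sigma(w)^{-\alpha}\,\overline{\sigma(w')^{-\alpha}}\;d\bar w'\,dw .
\]
The integrand has modulus $\e^{-\pi\alpha|w-w'|^2/2}(N(w)N(w'))^{-\alpha/2}$.
For $e=e'$ it is positive. Indeed, the modulus of the holomorphic function
$y\mapsto\sigma(s_e+y)\e^{-\pi\bar s_ey}$ is symmetric about the edge, so its
argument is constant on the edge, and $(w-s_e)\overline{(w'-s_e)}$ is real. By
\eqref{eq:edge} and Laplace's method, with $\tau=\tau(s_e)$,
\begin{align}
\|r_e\|_\alpha^2&=(1+o(1))N(s_e)^{-\alpha}\iint_{\R^2}
\e^{-\frac{\pi\alpha}2\left((x-x')^2+(\tau-1)(x^2+x'^2)\right)}dx\,dx'\nonumber\\
&=(1+o(1))\frac{2N(s_e)^{-\alpha}}{\alpha\sqrt{\tau^2-1}} .\label{eq:re}
\end{align}
For $e\ne e'$, \eqref{eq:edge} and the triangle inequality give
\[
|\langle r_{e'},r_e\rangle|\le C\alpha\,\e^{-c\alpha|s_e-s_{e'}|^2}
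\|r_e\|_\alpha\|r_{e'}\|_\alpha .
\]
By Schur's test, the map $\Pi h=(\langle h,r_e\rangle/\|r_e\|_\alpha)_e$
therefore satisfies $\|\Pi\Pi^*-I\|=o(1)$.

Integrating \eqref{eq:T1} along the edges, we find the exact identity
\begin{equation}\label{eq:per}
\Pi T=\nabla\mathcal C,\qquad\text{where}\quad
(\nabla c)_e=\frac{\bar\xi_ec_{m'}-c_m}{\beta\mu\|r_e\|_\alpha}.
\end{equation}
By \eqref{eq:mu}, \eqref{eq:re} and $\delta\alpha=\kappa$, the number
$(\beta\mu\|r_e\|_\alpha)^{-2}$ is $(1+o(1))\nu_1$ on vertical edges and
$(1+o(1))\nu_2$ on horizontal edges. Thus
$\|\nabla c\|^2=(1+o(1))\langle Hc,c\rangle$, uniformly in $c$.

\emph{Step 4: prescribing the constants.} Given $c\in\ell^2(\Z^2)$, let
$h=\Pi^*(\Pi\Pi^*)^{-1}\nabla c$, and define
\[
\psi_c(w)=\phi_m(w)\Bigl(\frac{c_m}\mu+\beta\int_m^wh\sigma^{-\alpha}dy\Bigr),
\qquad w\in Q_m .
\]
Each piece solves the first order equation $T\psi=h$. Since $\Pi h=\nabla c$,
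its continuation along an edge has the same value at $m'$ as the neighbouring
piece. So the pieces form one holomorphic function on $\C\setminus L$. By
\eqref{eq:poin} it is bounded near each point of $L$, hence entire, and by
Step~2 it lies in $\F_\kappa$. We have $\mathcal C\psi_c=c$ and $T\psi_c=h$.

Every $\psi\in\F_\kappa$ can now be written uniquely as $\psi=\psi_c+\phi$ with
$c=\mathcal C\psi$ and $\mathcal C\phi=0$. By \eqref{eq:per}, $\Pi T\phi=0$.
So $T\phi$ is orthogonal to $T\psi_c$, which lies in the range of $\Pi^*$.
Consequently
\begin{equation}\label{eq:form}
\|T\psi\|_\alpha^2=(1+o(1))\langle Hc,c\rangle+\|T\phi\|_\alpha^2 .
\end{equation}

\emph{Step 5: conclusion.} The number $\epsilon=\|H\|$ is exponentially small
in $\kappa$. If $\|c\|=1$, then $\|\psi_c\|_\kappa=1+o(1)$ by \eqref{eq:norm}
and \eqref{eq:form}. Hence $A\le(1+o(1))\min\spec H$. Conversely, if
$\|\psi\|_\kappa=1$ and $\|T\psi\|_\alpha^2\le2\epsilon$, then $\|c\|=1+o(1)$
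by \eqref{eq:norm}, and \eqref{eq:form} gives the reverse inequality.

For the last assertion, put
$q(\psi)=\|\psi\|_\kappa^2+\epsilon^{-1}\|T\psi\|_\alpha^2$ and
\[
\mathcal J\psi=\bigl((1+H/\epsilon)^{1/2}c,\ \epsilon^{-1/2}T\phi\bigr)
\in\ell^2(\Z^2)\oplus T(\ker\mathcal C).
\]
By \eqref{eq:norm}, the space $T(\ker\mathcal C)$ is closed, $\mathcal J$ is a
bijection, and $\|\psi\|_\kappa^2=\|c\|^2+o(1)q(\psi)$. With \eqref{eq:form}
this gives $q(\psi)=(1+o(1))\|\mathcal J\psi\|^2$. Let
$\mathcal R=(1+T^*T/\epsilon)^{-1}$ and
$\mathcal U=\mathcal J\mathcal R^{1/2}$. The two relations say that
$\mathcal U$ is within $o(1)$ of a unitary operator and that
\[
\bigl\|\mathcal R-\mathcal U^*\bigl((1+H/\epsilon)^{-1}\oplus0\bigr)\mathcal U\bigr\|=o(1).
\]
The spectra of $\mathcal R$ and $(1+H/\epsilon)^{-1}\oplus0$ are thus within
$o(1)$ of each other. As $\spec(H/\epsilon)\subset[0,1]$, the claim follows
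from Lemma~\ref{lem:id}.
\end{proof}

\section{Examples}

We close by evaluating the constants in two cases, and by returning to the
window classes of \cite{Lem17}.

\begin{example}
Let $a=b$. Then $N(s_j)/N(m_0)=2^{-1/2}$ and
$N(s_j)=\sqrt\pi/\Gamma(\frac34)^2$. Moreover $(\log\sigma)''=-\wp$, so
$\tau(m_0)=0$ and $\tau(s_j)=\Gamma(\frac14)^4/(8\pi^2)$. Hence
$\nu_1=\nu_2=C_0\kappa^{-1}2^{-\kappa/2}$ with
\[
C_0=\frac1{2\sqrt\pi\,\Gamma(\frac34)^2}
\Bigl(\frac{\Gamma(\frac14)^8}{64\pi^4}-1\Bigr)^{1/2}.
\]
Harper's operator is defined by $H=\nu_1(4-\mathfrak h_\kappa)$. Its spectrum
is symmetric about $0$, and as a function of $\kappa$ it forms the Hofstadter
butterfly. This proves \eqref{eq:hof}. The factor $4-\|\mathfrak h_\kappa\|$
vanishes exactly for $\kappa\in\Z$, that is, for $ab=p/(p+1)$. It equals
$4-2\sqrt2$ for $\kappa\in\Z+\frac12$.

For the Gaussian, Theorem~\ref{thm:lin} gives
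$A\sim\pi^{-1}|\sigma'(0)|^2(1-\delta)$, with
$\pi^{-1}|\sigma'(0)|^2=3.65\ldots$. At $ab=99/101$, a redundancy of about two
percent, both $h_0$ and $h_1$ generate frames. The leading terms of their lower
frame bounds are $7\cdot10^{-2}$ and $3\cdot10^{-10}$.
\end{example}

\begin{example}
Let $g=h_1$ and $a\ne b$, and let $\kappa\to\infty$ while staying away from
$\Z$. Write $H=\nu(2-U-U^*)+\nu'(2-V-V^*)$, where
$\nu'=\min\{\nu_1,\nu_2\}$ and $UV=\e^{\pm2\pi i\kappa}VU$. Then
$\nu'/\nu\to0$. If the spectral support of $c$ with respect to $U$ lies in a
short arc around $1$, then $\langle Vc,c\rangle=0$. Shrinking the arc gives
$\min\spec H\le2\nu'$. Conversely, a unit vector with
$\langle Hc,c\rangle\le3\nu'$ is within $o(1)$ of a vector with such support.
So $A\sim2\nu'$, and in particular
\[
A^{1/\kappa}\longrightarrow\min\{k,k'\},
\]
where $k=\theta_2^2/\theta_3^2$ and $k'=\theta_4^2/\theta_3^2$ are the elliptic
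moduli of the lattice. Since $k^2+k'^2=1$, the square lattice has the best
exponential rate among the rectangular lattices.
\end{example}

\begin{example}
Let $g$ be a Schwartz function whose Zak transform has isolated zeros. Suppose
first that $\hat g=-g$ and $L=\Z+i\Z$. Then $G(iz)=-G(z)$ and
$\sigma(iz)=i\sigma(z)$, so $Z(iw)=-iZ(w)$. The index at $0$ is therefore
congruent to $-1$ modulo $4$.

Suppose next that $g$ is odd and that $L$ is arbitrary. Then $Z$ is even. By
\eqref{eq:qp}, the function
$y\mapsto\e^{-i\pi\im(y\bar\lambda)/2}Z(\lambda/2+y)$ is odd for
$\lambda\in L\setminus2L$. So the three half periods are zeros of odd index.

In both cases the indices add up to $1$, so one of them is negative, and
Theorem~\ref{thm:exp} applies. On square lattices this covers the Fourier
eigenvalues $-1$, $i$ and $-i$. The symmetries that produce the isolated
obstructions of \cite{Lem17} thus make every nearly critical square lattice
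unstable for such a window, whether or not it gives a frame.
\end{example}

\end{document}
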